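\documentclass[a4paper,reqno,11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\opR}{\mathcal{R}}
\newcommand{\pt}{\partial_t}
\newcommand{\pk}{\partial_k}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ls}{\lesssim}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[Non-uniqueness for 2D hypoviscous Navier--Stokes equations]{A Short Proof of Non-Uniqueness for the 2D Hypoviscous Navier--Stokes Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
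We give a short, self-contained proof of the $h$-principle of Luo and Qu for $C^0_tL^2_x$ weak solutions of the two-dimensional Navier--Stokes equations with dissipation $(-\Delta)^\theta$, $0\le\theta<1$. The Reynolds stress is removed one direction at a time, by a perturbation built from one scalar function and one large parameter.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the system
\begin{equation}\label{NS}
\left\{\begin{aligned}
&\pt v+\dv(v\otimes v)+\nabla p+\nu(-\Delta)^\theta v=0,\\
&\dv v=0
\end{aligned}\right.
\end{equation}
on $[0,T]\times\T^2$, where $\T^2=\R^2/2\pi\Z^2$, the viscosity $\nu$ is a constant, and $(-\Delta)^\theta$ is the Fourier multiplier with symbol $|\xi|^{2\theta}$. We give $\T^2$ total measure one and write
\[
\|f\|_p=\sup_{0\le t\le T}\|f(t)\|_{L^p(\T^2)}.
\]
A divergence-free field $v\in C^0_tL^2_x$ is a \emph{weak solution} if
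\begin{equation}\label{weak}
\int_{\T^2}v(0)\cdot\varphi(0)\dd x+\int_0^T\!\!\int_{\T^2}\Big(v\cdot\big(\pt\varphi-\nu(-\Delta)^\theta\varphi\big)+(v\otimes v):\nabla\varphi\Big)\dd x\dd t=0
\end{equation}
for all smooth divergence-free $\varphi$ with $\varphi(T)=0$. Then \eqref{NS} holds in the sense of distributions, with $p=-\Delta^{-1}\dv\dv(v\otimes v)$.

Convex integration goes back to Nash \cite{Nash} and was brought to the Euler equations by De Lellis and Sz\'ekelyhidi \cite{DLS09,DLS13}. By adding intermittency, Buckmaster and Vicol \cite{BV} proved non-uniqueness in $C^0_tL^2_x$ for the 3D Navier--Stokes equations. Their result was extended to exponents $\theta<5/4$ in \cite{BCV,LT}. In two dimensions $C^0_tL^2_x$ is a uniqueness class when $\theta=1$ and $\nu>0$ (see the discussion in \cite{CL}), and the non-unique solutions of \cite{CL,LiTan} for $\theta\ge1$ are constructed in other spaces. For $\theta<1$, Luo and Qu \cite[Theorem 1.1]{LQ} proved the following $h$-principle; see also \cite{LTZ} for the Boussinesq system and \cite{Yam} for random forcing. Our aim is to give a simpler proof of it.

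\begin{thm}\label{thm:main}
Let $\theta\in[0,1)$, $T>0$ and $\varepsilon_*>0$. Let $u$ be a smooth vector field on $[0,T]\times\T^2$ which is divergence-free and has zero spatial mean. Then \eqref{NS} has a weak solution $v\in C^0_tL^2_x$ of zero spatial mean such that
\[
\|v-u\|_{L^\infty_tL^1_x}\le\varepsilon_*,\qquad \supp_t v\subseteq\supp_t u .
\]
\end{thm}

The second conclusion is slightly stronger than in \cite{LQ}, where $\supp_tv$ lies in the $\varepsilon_*$-neighborhood of $\supp_tu$. Taking $u\ne0$ with $\supp_tu\subset(0,T)$, and $\varepsilon_*<\|u\|_1$, gives the non-uniqueness statement.

\begin{cor}
For $\theta\in[0,1)$ there is a nonzero $C^0_tL^2_x$ weak solution of \eqref{NS} that vanishes near $t=0$ and $t=T$. In particular, uniqueness for the Cauchy problem fails in this class.
\end{cor}

Let us say what is borrowed and what is simplified. Our building block is a scalar version of the intermittent jets of Buckmaster, Colombo and Vicol \cite{BCV}. Such travelling bumps also appear in \cite{MSat,BMS} and, for planar flows, in \cite{CL,BC}. The quadratic term in our perturbation is the temporal corrector of \cite{BV}, and incompressibility is restored by projection as in \cite{DLS13}. We use an iteration that keeps no record of derivatives, as in \cite{MSz,BMS,BC}. This already dispenses with the mollification and the frequency sequence of \cite{LQ}. The closest earlier scheme known to us is that of Bru\`e and Colombo \cite{BC} for the 2D Euler equations. Compared with \cite{LQ}, and also with the lighter schemes of \cite{BMS,BC}, there are three further simplifications.

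First, we add one rank-one stress at a time, as Nash \cite{Nash} did for metrics. (In \cite{BCK} the directions are separated in another way, by alternating them in time.) The earlier waves are then part of a fixed smooth background. So there are no resonances between directions to compute, as in \cite{LQ}, and no moving supports to keep disjoint, as in \cite{BMS,BC}.

Second, the whole perturbation in the direction $k$ is
\[
w=\PP\big((f+\mu^{-1}f^2)\,k\big),
\]
where $\PP$ is the Leray projection and $f$ is a modulated scalar wave of speed $\mu$. The cancellation of the stress reduces to one scalar identity, \eqref{key}. The wave depends on a single integer $n$, in the same way for all $\theta$, and every error is $O(1/n)$.

Third, the projection $\PP$ is estimated only in $L^2$ and the stress only in $L^1$. One elementary inequality, \eqref{interp}, controls the dissipation, the time derivative and the oscillation error. No Calder\'on--Zygmund theory, frequency localization or auxiliary exponent $p>1$ is needed.

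No result from the convex integration literature is assumed below. The construction in \cite{LQ} also yields a small positive Sobolev exponent. That is not part of their theorem, and our argument does not track it.

\section{Iteration Lemma}

Let $\PP$ be the orthogonal projection in $L^2(\T^2;\R^2)$ onto the divergence-free fields of zero mean. It is a Fourier multiplier, so it preserves smoothness and commutes with $\pt$ and $(-\Delta)^\theta$. It annihilates gradients and constants. We write the Navier--Stokes--Reynolds system as
\begin{equation}\label{NSR}
\pt v+\nu(-\Delta)^\theta v+\PP\dv(v\otimes v-R)=0,\qquad v=\PP v,
\end{equation}
where $R$ is a symmetric $2\times2$ matrix field, not necessarily trace-free. Adding a scalar function times $\Id$ to $R$ does not change \eqref{NSR}.

Fix $u$ as in Theorem \ref{thm:main}. Call a scalar, vector or matrix field \emph{admissible} if it is smooth on $[0,T]\times\T^2$ and vanishes for $t\notin\supp_tu$. This property is preserved by differentiation, by multiplication by smooth functions, and by the spatial Fourier multipliers used below.

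\begin{lem}\label{lem:iter}
For every admissible solution $(v,R)$ of \eqref{NSR} and every $\delta>0$ there is an admissible solution $(v',R')$ with
\[
\|R'\|_1\le\delta,\qquad \|v'-v\|_1\le\delta,\qquad \|v'-v\|_2\le6\|R\|_1^{1/2}+\delta .
\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\opR$ be the anti-divergence operator defined in \eqref{defR}. The pair
\[
v_0=u,\qquad R_0=u\otimes u+\opR\big(\pt u+\nu(-\Delta)^\theta u\big)
\]
is an admissible solution of \eqref{NSR}. For $q\ge1$, obtain $(v_q,R_q)$ from $(v_{q-1},R_{q-1})$ by Lemma \ref{lem:iter} with $\delta=2^{-q}\varepsilon_*$. Then $\|R_q\|_1\le2^{-q}\varepsilon_*$ for $q\ge1$, and therefore
\[
\sum_{q\ge1}\|v_q-v_{q-1}\|_2<\infty,\qquad \sum_{q\ge1}\|v_q-v_{q-1}\|_1\le\varepsilon_* .
\]
So $v_q$ converges in $C^0_tL^2_x$ to a field $v=\PP v$ with $\|v-u\|_1\le\varepsilon_*$ and $\supp_tv\subseteq\supp_tu$. Each $v_q$ satisfies \eqref{weak} with right-hand side $\iint R_q:\nabla\varphi$. Since $R_q\to0$ and $v_q\otimes v_q\to v\otimes v$ in $C^0_tL^1_x$, the limit satisfies \eqref{weak}.
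\end{proof}

It remains to prove Lemma \ref{lem:iter}.

\section{Reduction to One Direction}

The iteration lemma follows from four applications of the next statement.

\begin{prop}\label{prop:step}
Let $(v,R)$ be an admissible solution of \eqref{NSR}, $a$ an admissible real function, $k\in\R^2$ a unit vector and $\eta>0$. There are an admissible vector field $w$ and an admissible symmetric matrix field $S$ such that
\[
\big(v+w,\ R+a^2\,k\otimes k+S\big)
\]
solves \eqref{NSR}, and
\[
\|S\|_1\le\eta,\qquad \|w\|_1\le\eta,\qquad \|w\|_2\le\|a\|_2+\eta .
\]
\end{prop}

\begin{proof}[Proof of Lemma \ref{lem:iter}]
We use the four directions of \cite{BC}, $\Lambda=\{e_1,\,e_2,\,(e_1\pm e_2)/\sqrt2\}$. The corresponding values of $k\cdot Rk$ are $R_{11}$, $R_{22}$ and $\frac12\tr R\pm R_{12}$. Hence
\begin{equation}\label{geom}
\sum_{k\in\Lambda}k\otimes k=2\,\Id,\qquad \sum_{k\in\Lambda}(k\cdot Rk)\,k\otimes k=R+\tfrac12(\tr R)\,\Id .
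\end{equation}
Let $\eta>0$. The sets $\{t:R(t)\equiv0\}$ and $\{t:\|R(t)\|_{L^1}\ge\eta\}$ are compact and disjoint. Choose a smooth $\chi:[0,T]\to[0,1]$ equal to $0$ on the first and to $1$ on the second. With $|R|$ the Frobenius norm, put
\[
\rho=(|R|^2+\eta^2)^{1/2},\qquad a_k=\chi\,(\rho-k\cdot Rk)^{1/2}.
\]
Since $|k\cdot Rk|\le|R|<\rho$, each $a_k$ is admissible, and $a_k^2\le2|R|+\eta$. By \eqref{geom},
\[
R+\sum_{k\in\Lambda}a_k^2\,k\otimes k=(1-\chi^2)R+\chi^2\big(2\rho-\tfrac12\tr R\big)\Id .
\]
Apply Proposition \ref{prop:step} with the four pairs $(a_k,k)$ in turn, each time to the solution produced by the previous application. Call the resulting fields $w_k$ and $S_k$. After discarding the multiple of $\Id$, we obtain the admissible solution
\[
v'=v+\sum_{k\in\Lambda}w_k,\qquad R'=(1-\chi^2)R+\sum_{k\in\Lambda}S_k .
\]
It satisfies
\[
\|R'\|_1\le5\eta,\qquad\|v'-v\|_1\le4\eta,\qquad\|v'-v\|_2\le4\big(2\|R\|_1+\eta\big)^{1/2}+4\eta .
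\]
As $4\sqrt2<6$, the lemma follows by taking $\eta$ small.
\end{proof}

The remaining sections prove Proposition \ref{prop:step}. From now on $v$, $R$, $a$ and $k$ are fixed, $\pk=k\cdot\nabla$, and $n$ is a large integer. The constants implied by $\ls$ may depend on all the fixed data, including $\theta$, $\nu$ and the derivatives of $a$, but not on $n$.

\section{2D Intermittent Travelling Wave}

Fix a nonzero real function $g\in C_c^\infty((-1,1)^2)$ and a unit vector $k^\perp$ orthogonal to $k$. Set
\[
\ell=2^{-n},\qquad\mu=\frac n\ell,\qquad c_n=\frac{2\pi}{\|n^{-4}\partial_1^2g+\partial_2^2g\|_{L^2(\R^2)}} .
\]
Since $g$ has compact support, $\partial_2^2g\not\equiv0$, so $c_n$ is defined and bounded for large $n$. We take a thin bump aligned with $k$, repeat it periodically, and move it with velocity $\mu k$:
\begin{gather*}
G_0(y)=c_n\,n^{-4}\ell\;g\Big(\frac{k\cdot y}{\ell},\frac{n^2\,k^\perp\cdot y}{\ell}\Big),\\
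G(t,x)=\sum_{m\in\Z^2}G_0\Big(x-\mu tk-\frac{2\pi m}{n}\Big),\qquad\phi=\Delta G .
\end{gather*}

\begin{lem}\label{lem:wave}
The function $\phi$ is $2\pi/n$-periodic in $x_1$ and $x_2$, and
\begin{gather}
\pt\phi+\mu\,\pk\phi=0,\qquad\int_{\T^2}\phi^2\dd x=1,\label{w1}\\
\|G\|_2+\|\nabla G\|_2+\|\nabla\pk G\|_2\ls n^{-2},\label{w2}\\
\mu^{-1}\|\phi\|_\infty\ls n^{-1},\qquad\|\nabla\pt G\|_1\ls n^{-1},\label{w3}\\
\|\phi\|_1\ls2^{-n},\qquad\|\nabla\phi\|_1\ls n^2.\label{w4}
\end{gather}
\end{lem}

\begin{proof}
The periodicity and the transport equation are clear from the definition. At each time, $G$ is supported in $n^2$ disjoint rectangles in $\T^2$ with sides $2\ell$ and $2\ell/n^2$. Their total area is $4\ell^2$. On each of them $\phi$ equals $c_n\ell^{-1}(n^{-4}\partial_1^2g+\partial_2^2g)$, evaluated at the rescaled variables. Changing variables gives $\int_{\T^2}\phi^2\dd x=1$, by the choice of $c_n$.

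A derivative $\pk$ costs a factor $\ell^{-1}$, and an arbitrary spatial derivative costs at most $n^2\ell^{-1}$. Thus
\[
\|\pk^i\nabla^jG\|_p\ls n^{2j-4}\,\ell^{\,1-i-j+2/p},\qquad i+j\le3,\quad 1\le p\le\infty .
\]
Since $\pt G=-\mu\,\pk G$ and $\mu=n/\ell$, the bounds \eqref{w2}--\eqref{w4} are special cases.
\end{proof}

\section{Perturbation}

Define
\begin{equation}\label{defw}
f=a\phi,\qquad h=f+\mu^{-1}f^2,\qquad w=\PP(hk).
\end{equation}
Then $w$ is admissible and $w=\PP w$. By \eqref{w1}, the operator $\mu^{-1}\pt+\pk$ annihilates $\phi$, so
\[
(\mu^{-1}\pt+\pk)(f^2)=\phi^2\,(\mu^{-1}\pt+\pk)(a^2).
\]
Adding $\pt f-\pk(a^2)$ to both sides gives the identity on which the construction rests:
\begin{equation}\label{key}
\pt h+\pk(f^2-a^2)=a\,\pt\phi+b\,(\phi^2-1)+E,
\end{equation}
where
\[
b=\pk(a^2),\qquad E=(1+2\mu^{-1}f)\,\phi\,\pt a .
\]

\section{A Priori Estimates for the Perturbation}

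\begin{lem}\label{lem:pert}
We have
\begin{gather}
\|h\|_1+\|E\|_1\ls2^{-n},\qquad\|\nabla h\|_1\ls n^2,\label{p1}\\
\|w-fk\|_2\ls n^{-1},\qquad\|w\|_1\ls n^{-1},\label{p2}\\
\lim_{n\to\infty}\|w\|_2=\lim_{n\to\infty}\|f\|_2=\|a\|_2.\label{p3}
\end{gather}
\end{lem}

\begin{proof}
By \eqref{w3}, $\|\mu^{-1}f\|_\infty\ls n^{-1}$. Hence $|h|+|E|\ls|\phi|$ and $|\nabla h|\ls|\phi|+|\nabla\phi|$ pointwise, and \eqref{p1} follows from \eqref{w4}.

The field $V=\Delta(aG)\,k-\nabla\pk(aG)$ is divergence-free and has zero mean, so $\PP V=V$. Moreover
\[
V-fk=(2\nabla a\cdot\nabla G+G\Delta a)\,k-\nabla\pk(aG),
\]
and therefore $\|V-fk\|_2\ls n^{-2}$ by \eqref{w2}. Now
\[
w-fk=(\Id-\PP)(V-fk)+\PP(\mu^{-1}f^2k).
\]
Both $\PP$ and $\Id-\PP$ are contractions in $L^2$, and $\|f\|_2\le\|a\|_\infty$ by \eqref{w1}. Thus
\[
\|w-fk\|_2\le\|V-fk\|_2+\|\mu^{-1}f\|_\infty\|f\|_2\ls n^{-1}.
\]
It follows that $\|w\|_1\le\|f\|_1+\|w-fk\|_2\ls n^{-1}$, which proves \eqref{p2}.

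Finally, divide $\T^2$ into $n^2$ squares of side $2\pi/n$. On each square, $\phi^2-1$ has zero integral and $a^2$ is within $O(n^{-1})$ of a constant. So, uniformly in $t$,
\[
\Big|\int_{\T^2}(f^2-a^2)\dd x\Big|=\Big|\int_{\T^2}a^2(\phi^2-1)\dd x\Big|\ls n^{-1}\|\phi^2-1\|_1\le2n^{-1}.
\]
Together with \eqref{p2}, this gives \eqref{p3}.
\end{proof}

\section{Anti-divergence Operator and the New Reynolds Stress}

We use the operator of \cite{DLS13,CDS}. For a smooth vector field $Z$ with spatial mean $\bar Z$, let $Y=\Delta^{-1}Z$ be the mean-zero solution of $\Delta Y=Z-\bar Z$, and set
\begin{equation}\label{defR}
\opR Z=\nabla Y+(\nabla Y)^T-(\dv Y)\,\Id .
\end{equation}
Then $\opR$ is a Fourier multiplier, $\opR Z$ is symmetric, and $\dv\opR Z=\Delta Y=Z-\bar Z$. In particular $\PP\dv\opR Z=\PP Z$. We include the proof of the following standard estimates.

\begin{lem}\label{lem:R}
For $0\le s\le1$,
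\begin{equation}\label{interp}
\|\opR(-\Delta)^sZ\|_1\le C_s\|Z\|_1^{1-s}\|\nabla Z\|_1^s .
\end{equation}
If $Z$ is $2\pi/n$-periodic in $x_1$ and $x_2$, then $\|\opR Z\|_1\le C_0\,n^{-1}\|Z\|_1$.
\end{lem}

\begin{proof}
The operator $\nabla\Delta^{-1}$ is convolution with the gradient of the Green function of $\T^2$. This kernel is smooth away from the origin and $O(|x|^{-1})$ near it, so it is integrable. This proves the case $s=0$. The case $s=1$ holds because $\opR\Delta Z=\nabla Z+(\nabla Z)^T-(\dv Z)\Id$.

For $0<s<1$, let $M=\opR Z$. Comparing Fourier coefficients, we have
\[
(-\Delta)^sM=\gamma_s\int_0^\infty(M-e^{\tau\Delta}M)\,\frac{\mathrm{d}\tau}{\tau^{1+s}},\qquad \gamma_s^{-1}=\int_0^\infty(1-e^{-\tau})\,\frac{\mathrm{d}\tau}{\tau^{1+s}} .
\]
The heat semigroup is a contraction in $L^1$, so the two endpoint cases give
\[
\|M-e^{\tau\Delta}M\|_1\le\min\{2\|M\|_1,\ \tau\|\Delta M\|_1\}\le C\min\{\|Z\|_1,\ \tau\|\nabla Z\|_1\}.
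\]
Now \eqref{interp} follows from $\int_0^\infty\min\{A,\tau B\}\,\tau^{-1-s}\dd\tau=A^{1-s}B^s/(s(1-s))$.

If $Z(x)=Z_0(nx)$, then $\opR Z(x)=n^{-1}(\opR Z_0)(nx)$. So the last claim is the case $s=0$ applied to $Z_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:step}]
Let $w$ be given by \eqref{defw}. The functions $\pt\phi=\Delta\pt G$ and $\phi^2-1$ have zero mean. Hence the symmetric matrix fields
\[
M_1=\opR(\pt\phi\,k),\qquad M_2=\opR\big((\phi^2-1)k\big)
\]
have divergences $\pt\phi\,k$ and $(\phi^2-1)k$. Lemma \ref{lem:R}, with \eqref{w3} and \eqref{w1}, gives
\begin{equation}\label{M}
\|M_1\|_1\ls\|\nabla\pt G\|_1\ls n^{-1},\qquad\|M_2\|_1\ls n^{-1}\|\phi^2-1\|_1\ls n^{-1}.
\end{equation}
Define $S=S_{\rm lin}+S_{\rm cor}+S_{\rm osc}$, where
\begin{align*}
S_{\rm lin}&=v\otimes w+w\otimes v+\nu\,\opR(-\Delta)^\theta(hk),\\
S_{\rm cor}&=w\otimes w-f^2\,k\otimes k,\\
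S_{\rm osc}&=aM_1+bM_2+\opR\big(Ek-M_1\nabla a-M_2\nabla b\big).
\end{align*}
(The slow factors $a$ and $b$ are handled here by the product rule, as in \cite{MSz}.) The field $S$ is symmetric and admissible. By \eqref{key},
\[
\PP\dv S_{\rm osc}=\PP\Big(\big(a\,\pt\phi+b\,(\phi^2-1)+E\big)k\Big)=\pt w+\PP\dv\big((f^2-a^2)\,k\otimes k\big).
\]
Adding the other two terms, we find
\[
\PP\dv S=\pt w+\nu(-\Delta)^\theta w+\PP\dv\big(v\otimes w+w\otimes v+w\otimes w-a^2\,k\otimes k\big).
\]
Since $(v,R)$ solves \eqref{NSR}, so does $(v+w,\,R+a^2k\otimes k+S)$.

It remains to estimate $S$. By Lemma \ref{lem:pert}, \eqref{interp} and \eqref{M},
\begin{align*}
\|S_{\rm lin}\|_1&\ls\|v\|_\infty\|w\|_1+\|h\|_1^{1-\theta}\|\nabla h\|_1^\theta\ls n^{-1}+2^{-(1-\theta)n}n^{2\theta},\\
\|S_{\rm cor}\|_1&\le\big(\|w\|_2+\|f\|_2\big)\|w-fk\|_2\ls n^{-1},\\
\|S_{\rm osc}\|_1&\ls\|M_1\|_1+\|M_2\|_1+\|E\|_1\ls n^{-1}.
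\end{align*}
Because $\theta<1$, we conclude that $\|S\|_1\ls n^{-1}$. By \eqref{p2} and \eqref{p3}, we also have $\|w\|_1\to0$ and $\|w\|_2\to\|a\|_2$. So the three required bounds hold once $n$ is large enough. This proves Proposition \ref{prop:step}, and with it Lemma \ref{lem:iter} and Theorem \ref{thm:main}.
\end{proof}

\end{document}
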